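\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}
\newcommand{\ud}[2]{\overline{D}_{h}(#1,#2)}
\newcommand{\ld}[2]{\underline{D}_{h}(#1,#2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of a conical upper density theorem]%
{A short proof of the conical upper density theorem for measures
with finite lower density}
\author{Claude}
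\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A75; Secondary 28A78, 28A15.}
\keywords{Conical upper density, finite lower density, packing measure.}

\begin{abstract}
  We give a short proof of the theorem of K\"aenm\"aki and Suomala on
  nonsymmetric conical upper densities of measures with finite lower
  density. The only geometric step is the choice of an almost highest
  point in a thin tube. The resulting constant is polynomial in the
  parameters of the cone.
\end{abstract}

\maketitle

\section{Introduction}

A measure on $\Rn$ whose dimension exceeds $m$ should have a fair
share of its mass near every $(n-m)$-plane through a typical point.
Conical upper density theorems make this expectation precise. They
originate in the work of Besicovitch \cite{Bes} and Marstrand
\cite{Mar}, and their uses in the study of rectifiability and porosity
are described in \cite{Ma95}.

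Let $m\in\{0,\ldots,n-1\}$ and $0<\alpha,\eta\le1$. Write $G(n,n-m)$
for the Grassmannian of $(n-m)$-planes through the origin, $S^{n-1}$
for the unit sphere, and $B(x,r)$ for a closed ball. For
$V\in G(n,n-m)$ and $\theta\in S^{n-1}$, put
\begin{align*}
  X(x,r,V,\alpha)&=\{y\in B(x,r):\dist(y-x,V)<\alpha|y-x|\},\\
  H(x,\theta,\eta)&=\{y\in\Rn:(y-x)\cdot\theta>\eta|y-x|\}.
\end{align*}
Suppose that $\mu$ is the restriction of the Hausdorff measure $\HH^s$
to a set of finite measure, where $s>m$. Salli \cite{Sa} bounded the
upper density of $\mu$ in the cones $X(x,r,V,\alpha)$ from below for
each fixed $V$, and Mattila \cite{Ma88} found scales that work for all
$V$ at once. K\"aenm\"aki and Suomala \cite{KS11} showed that one may
also delete any of the sets $H(x,\theta,\eta)$. That is, the quantity
\begin{equation}\label{eq:Phi}
  \Phi(x,r)=\inf_{\substack{\theta\in S^{n-1}\\ V\in G(n,n-m)}}
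  \mu\bigl(X(x,r,V,\alpha)\setminus H(x,\theta,\eta)\bigr)
\end{equation}
satisfies $\limsup_{r\downarrow0}\Phi(x,r)/(2r)^s\ge
c(n,m,s,\alpha,\eta)>0$ almost everywhere.

In \cite[Theorem 2.4]{KS08}, the same authors extended this to every
measure with finite lower density with respect to a suitable gauge,
and in particular to packing measures. This is the theorem we reprove;
see Theorem \ref{thm:main}. The original proof selects many separated
balls in a tube by successive maximization of their measures. It then
finds three almost collinear ones by a theorem of Erd\H{o}s and
F\"uredi \cite{EF}, and iterates, starting from a density point of a
closed exceptional set. The exposition for packing measures in
\cite{Ka} has the same main ingredients. Later work treats general
measures by means of homogeneity \cite{CKRS,KRS}, entropy averages
\cite{SSS}, and the scenery flow \cite{KSS}. There $\Phi(x,r)$ is
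compared with $\mu\bigl(B(x,r)\bigr)$, at scales which need not be
those where the upper density is approached.

Our proof fixes $\theta$, up to a small error, together with $V$. A
set lying in a thin tube parallel to $V$ is then contained in one cone
and one small ball, both centered at an almost highest point of the
set in the direction $\theta$. Repeating this observation and summing
two geometric series gives the theorem. We need neither the
Erd\H{o}s--F\"uredi theorem, nor the selection of balls, nor the
differentiation theorem for measures. The exceptional sets do not have
to be measurable, and $m=0$ is not a separate case.

Several of the ideas have appeared before. The closest precedent is
the proof of \cite[Theorem 3.1]{CKRS} by Cs\"ornyei, K\"aenm\"aki,
Rajala, and Suomala, who discretize $\theta$ and take a highest point
in the case $m=0$. For $m\ge1$ they return to the
Erd\H{o}s--F\"uredi theorem. Fixing both $V$ and $\theta$ is also used
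in \cite{KSS} to obtain a rectifiability criterion. The division into
tubes and the passage through a geometric sequence of scales come from
\cite{KS11,KS08}, and our last step is the usual covering argument for
upper densities, as in \cite[Chapter 6]{Ma95}. What we add is the use
of the highest point inside each tube, which yields a covering lemma
that can be iterated directly.

The proof occupies \S\ref{sec:main}. In \S\ref{sec:const} we compute
the constant, and \S\ref{sec:op} contains two questions.

It remains to fix the conventions. A Borel measure is an outer measure
on $\Rn$ for which Borel sets are measurable. Given such a measure
$\mu$ and a function $h\colon(0,r_0)\to(0,\infty)$, we define $\Phi$
by \eqref{eq:Phi} and set
\[
  \ud{\mu}{x}=\limsup_{r\downarrow0}\frac{\mu\bigl(B(x,r)\bigr)}{h(2r)},
  \qquad
  \ld{\mu}{x}=\liminf_{r\downarrow0}\frac{\mu\bigl(B(x,r)\bigr)}{h(2r)}.
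\]
The orthogonal projection onto $V^\perp$ is $Q_V$, so that
$\dist(z,V)=|Q_Vz|$. When $m=0$, our cone $X(x,r,\Rn,\alpha)$ is
$B(x,r)\setminus\{x\}$. Including the center, as in \cite{KS08}, can
only increase $\Phi$. We shall use three textbook facts.
\begin{enumerate}
\item[(a)] Every family of closed balls in $\Rn$ with bounded radii
  has a countable disjoint subfamily $\{B(x_i,\roo_i)\}$ such that the
  balls $B(x_i,5\roo_i)$ cover the union of the family
  \cite[Theorem 2.1]{Ma95}.
\item[(b)] If $\mu$ is Borel regular and $A$ lies in an open set of
  finite measure, then $\mu(A)=\inf\{\mu(U):U\supset A\text{ is open}\}$
  \cite[Theorem 1.10]{Ma95}.
\item[(c)] A subset of the unit ball of a $d$-dimensional normed space
  is covered by at most $(1+2/\eps)^d$ closed balls of radius $\eps$
  centered in the subset. (Take a maximal $\eps$-separated subset and
  compare volumes.)
\end{enumerate}

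\section{The conical upper density theorem}\label{sec:main}

Throughout this section, $m\in\{0,\ldots,n-1\}$ and
$0<\alpha,\eta\le1$ are fixed and $\mu$ is a Borel measure on $\Rn$.
We begin with two lemmas. The first says that a set on which $\Phi$ is
small can be covered as if it were $m$-dimensional, apart from a
remainder of small measure.

\begin{lemma}\label{lem:cover}
  There is $L=L(n,m,\alpha,\eta)\ge1$ with the following property. Let
  $0<\lambda<1$ and $r,a>0$. If $E\subset\Rn$ satisfies
  $\diam(E)\le r$ and $\Phi(x,r)<a$ for all $x\in E$, then $E$ is the
  union of at most $L\lambda^{-m}$ sets of diameter at most
  $\lambda r$ and one set of measure at most $L\lambda^{-m}a$.
\end{lemma}

\begin{proof}
  For each $x\in E$, choose $V_x$ and $\theta_x$ with
  \[
    \mu\bigl(X(x,r,V_x,\alpha)\setminus H(x,\theta_x,\eta)\bigr)<a.
  \]
  Since $G(n,n-m)\times S^{n-1}$ is compact, we can split $E$ into at
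  most $l=l(n,m,\alpha,\eta)$ parts, each having a pair $(V,\theta)$
  such that
  \begin{equation}\label{eq:net}
    \|Q_{V_x}-Q_V\|\le\alpha/2\quad\text{and}\quad
    |\theta_x-\theta|\le\eta/2
  \end{equation}
  for all its points $x$. The image of such a part under $Q_V$ lies in
  an $m$-dimensional cube of side length $r$. Cut this cube into at
  most $\bigl(5\sqrt n/(\alpha\lambda)\bigr)^m$ cubes of diameter at
  most $\alpha\lambda r/4$, and split the part accordingly. With
  $L=l(5\sqrt n/\alpha)^m$, we have now divided $E$ into at most
  $L\lambda^{-m}$ nonempty sets $T$, each having a pair $(V,\theta)$
  for which \eqref{eq:net} holds on $T$ and
  $\diam(Q_VT)\le\alpha\lambda r/4$.

  Fix one such $T$. As $T$ is bounded, there is $x\in T$ with
  $(y-x)\cdot\theta\le\eta\lambda r/4$ for all $y\in T$. If $y\in T$
  and $|y-x|>\lambda r/2$, then $y\in B(x,r)$ and
  \begin{align*}
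    \dist(y-x,V_x)&\le\alpha\lambda r/4+\alpha|y-x|/2<\alpha|y-x|,\\
    (y-x)\cdot\theta_x&\le\eta\lambda r/4+\eta|y-x|/2<\eta|y-x|.
  \end{align*}
  In other words,
  \[
    T\setminus B(x,\lambda r/2)\subset
    X(x,r,V_x,\alpha)\setminus H(x,\theta_x,\eta).
  \]
  Thus each $T$ is the union of the set $T\cap B(x,\lambda r/2)$, of
  diameter at most $\lambda r$, and a set of measure less than $a$.
  Collecting the latter sets into one proves the lemma.
\end{proof}

The second lemma is obtained by iterating the first.

\begin{lemma}\label{lem:iterate}
  Let $0<\lambda<1$ and $N=L\lambda^{-m}$, and suppose that
  \begin{equation}\label{eq:decay}
    h(\eps t)\le h(t)/(4N)\qquad\text{for all $0<\eps\le\lambda$ and
    $0<t<r_0$.}
  \end{equation}
  Let $\delta>0$, $0<r<r_0/2$, and let $E\subset\Rn$ have diameter at
  most $r$. If $\ld{\mu}{x}<\infty$ and
  $\Phi(x,\roo)<\delta h(2\roo)$ for all $x\in E$ and $0<\roo\le r$,
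  then
  \[
    \mu(E)\le4N\delta h(2r).
  \]
\end{lemma}

\begin{proof}
  Write $a=\delta h(2r)$. Applying \eqref{eq:decay} $k$ times gives
  \begin{equation}\label{eq:hk}
    \delta h(2\roo)\le(4N)^{-k}a\qquad\text{for $k\ge1$ and
    $0<\roo\le\lambda^kr$.}
  \end{equation}
  Hence $\Phi(x,\lambda^kr)<(4N)^{-k}a$ for all $x\in E$ and $k\ge0$.

  Let $\EE_0=\{E\}$. Given a family $\EE_k$ of at most $N^k$ subsets
  of $E$ of diameter at most $\lambda^kr$, apply Lemma \ref{lem:cover}
  to each of its members. This produces a family $\EE_{k+1}$ of at
  most $N^{k+1}$ subsets of $E$ of diameter at most $\lambda^{k+1}r$,
  and a set $G_k$, such that
  \[
    \bigcup\EE_k=G_k\cup\bigcup\EE_{k+1},\qquad
    \mu(G_k)\le N^{k+1}(4N)^{-k}a=4^{-k}Na.
  \]
  Let $G_k'$ be the union of those members of $\EE_k$ whose measure is
  at most $(2N)^{-k}a$. Then $\mu(G_k')\le2^{-k}a$.

  The sets $G_k$ and $G_k'$, $k\ge0$, cover $E$. Indeed, a point
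  $x\in E$ outside all of them belongs, for every $k$, to a member of
  $\EE_k$ of measure greater than $(2N)^{-k}a$, and this member is
  contained in $B(x,\lambda^kr)$. For $k\ge1$ and
  $\lambda^{k+1}r<\roo\le\lambda^kr$, it follows from \eqref{eq:hk}
  that
  \[
    \frac{\mu\bigl(B(x,\roo)\bigr)}{h(2\roo)}
    \ge\frac{(2N)^{-k-1}a}{(4N)^{-k}a/\delta}=\frac{2^k\delta}{2N},
  \]
  which contradicts $\ld{\mu}{x}<\infty$. Therefore
  \[
    \mu(E)\le\sum_{k=0}^\infty(4^{-k}N+2^{-k})a\le4Na.\qedhere
  \]
\end{proof}

We can now prove the theorem of K\"aenm\"aki and Suomala
\cite[Theorem 2.4]{KS08}. The gauge $h$ need not be monotone or
doubling.

\begin{theorem}\label{thm:main}
  Let $m\in\{0,\ldots,n-1\}$ and $0<\alpha,\eta\le1$. Suppose that
  $h\colon(0,r_0)\to(0,\infty)$ satisfies
  \begin{equation}\label{eq:weakh}
    \lim_{\eps\downarrow0}\,\sup_{0<r<r_0}
    \frac{h(\eps r)}{\eps^mh(r)}=0.
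  \end{equation}
  Then there is $c=c(n,m,h,\alpha,\eta)>0$ such that every Borel
  measure $\mu$ on $\Rn$ satisfies
  \begin{equation}\label{eq:claim}
    \limsup_{r\downarrow0}
    \inf_{\substack{\theta\in S^{n-1}\\ V\in G(n,n-m)}}
    \frac{\mu\bigl(X(x,r,V,\alpha)\setminus H(x,\theta,\eta)\bigr)}{h(2r)}
    \ge c\,\ud{\mu}{x}
  \end{equation}
  at $\mu$-almost every point $x$ with $\ld{\mu}{x}<\infty$. If $s>m$
  and $\eps_0>0$ are such that
  \begin{equation}\label{eq:power}
    h(\eps r)\le\eps^sh(r)\qquad\text{for all $0<\eps<\eps_0$ and
    $0<r<r_0$,}
  \end{equation}
  then $c$ may be chosen to depend only on $n$, $m$, $\eps_0$, $s$,
  $\alpha$, and $\eta$.
\end{theorem}

\begin{proof}
  The idea is that Lemma \ref{lem:iterate} makes the exceptional set
  occupy only a small fraction of each ball in which the upper density
  is nearly attained.

  By \eqref{eq:weakh}, there is $0<\lambda<1$ such that
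  $h(\eps r)\le\eps^mh(r)/(4L)$ for all $0<\eps\le\lambda$ and
  $0<r<r_0$. Under \eqref{eq:power} we take
  \begin{equation}\label{eq:lambda}
    \lambda=\min\{\eps_0/2,(4L)^{-1/(s-m)}\}.
  \end{equation}
  Then \eqref{eq:decay} holds with $N=L\lambda^{-m}$. We prove the
  theorem with $c=(8\cdot21^nN)^{-1}$.

  We may assume that $\mu$ is Borel regular. Indeed, replacing
  $\mu(A)$ by $\inf\{\mu(B):B\supset A\text{ is Borel}\}$ changes
  neither $\Phi$ nor the densities, and creates no new null sets.

  Let $M>0$ and $0<R<r_0/2$, and let $W$ be an open ball of finite
  measure. Denote by $A$ the set of all $x\in W$ for which
  $\ld{\mu}{x}<\infty$, $\ud{\mu}{x}>M$, and
  \[
    \Phi(x,\roo)<cMh(2\roo)\qquad\text{for all }0<\roo\le R.
  \]
  A point of finite lower density has a neighborhood of finite
  measure. If \eqref{eq:claim} fails at such a point, then the point
  lies in one of the sets $A$ for which $M$, $R$, and the center and
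  radius of $W$ are rational. It is thus enough to show that
  $\mu(A)=0$.

  Let $U\supset A$ be open. Every $x\in A$ is the center of a ball
  $B(x,\roo)\subset U$ with $\roo\le R$ and
  $\mu\bigl(B(x,\roo)\bigr)>Mh(2\roo)$. By (a), there are disjoint
  balls $B(x_i,\roo_i)$ of this kind with
  $A\subset\bigcup_iB(x_i,5\roo_i)$. By (c), the set
  $A\cap B(x_i,5\roo_i)$ is the union of at most $21^n$ sets of
  diameter at most $\roo_i$. Lemma \ref{lem:iterate} applies to each
  of them with $\delta=cM$ and $r=\roo_i$, and so
  \[
    \mu(A)\le\sum_i21^n\cdot4NcMh(2\roo_i)
    \le\frac12\sum_i\mu\bigl(B(x_i,\roo_i)\bigr)\le\frac12\mu(U).
  \]
  Now (b) gives $\mu(A)\le\mu(A)/2$. Since $\mu(A)\le\mu(W)<\infty$,
  we conclude that $\mu(A)=0$.
\end{proof}

The principal example is the packing measure $\PP^s$. If
$\PP^s(A)<\infty$, $\mu=\PP^s|_A$, and $h(r)=r^s$, then
$\ld{\mu}{x}=1$ for $\PP^s$-almost all $x\in A$ by
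\cite[Theorem 6.10]{Ma95}. As \eqref{eq:power} holds with $\eps_0=1$,
we recover \cite[Corollary 2.5]{KS08}.

\begin{corollary}
  Let $0\le m<s\le n$ and $0<\alpha,\eta\le1$. There is
  $c=c(n,m,s,\alpha,\eta)>0$ such that, if $A\subset\Rn$ has
  $\PP^s(A)<\infty$ and $\mu=\PP^s|_A$, then
  \[
    \limsup_{r\downarrow0}\frac{\Phi(x,r)}{(2r)^s}\ge
    c\,\limsup_{r\downarrow0}\frac{\mu\bigl(B(x,r)\bigr)}{(2r)^s}\ge c
  \]
  for $\PP^s$-almost all $x\in A$.
\end{corollary}

\section{The size of the constant}\label{sec:const}

Compactness entered the proof only through the number $l$ in Lemma
\ref{lem:cover}, and this number is easy to estimate.

\begin{proposition}\label{prop:const}
  If $h$ satisfies \eqref{eq:power}, then Theorem \ref{thm:main} holds
  with
  \[
    c=c'\bigl(\alpha^{n^2+m}\eta^n\bigr)^{s/(s-m)},
  \]
  where $c'>0$ depends only on $n$, $m$, $s$, and $\eps_0$.
\end{proposition}

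\begin{proof}
  The projections $Q_V$ lie in the unit ball of the $n^2$-dimensional
  space of linear maps on $\Rn$, and $S^{n-1}$ lies in the unit ball
  of $\Rn$. By (c), we can achieve \eqref{eq:net} with
  $l\le(5/\alpha)^{n^2}(5/\eta)^n$. Hence
  $L\le C(n)\alpha^{-n^2-m}\eta^{-n}$. By \eqref{eq:lambda},
  \[
    \frac{1}{8\cdot21^nN}=\frac{\lambda^m}{8\cdot21^nL}
    \ge\frac{\min\{\eps_0/2,1\}^m}{2\cdot21^n}\,(4L)^{-s/(s-m)},
  \]
  and the claim follows.
\end{proof}

For comparison, the constant in the proof of \cite[Theorem 2.4]{KS08}
is at most $(q-1)^{-n/(s-m)}$, where $q$ is the number of points needed
to force an angle that differs from $\pi$ by at most a multiple of
$\eta$. For $n\ge2$, this number grows at least exponentially in
$1/\eta$; see \cite{EF}.

\section{Open problems}\label{sec:op}

The argument leaves the following points unsettled.

\begin{question}
  We have made no attempt to optimize the exponents in Proposition
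  \ref{prop:const}. Some power of $\alpha$ is necessary when $m\ge1$
  and $s\le n$, since Lebesgue measure with $h(r)=r^n$ shows that
  $c\le C(n)\alpha^m$. What is the true order of the best constant as
  $\alpha$ and $\eta$ tend to zero?
\end{question}

\begin{question}
  Mattila \cite{Ma88} allows the more general cones
  $x+\bigcup_{V\in\mathcal{C}}V$, where $\mathcal{C}\subset G(n,n-m)$
  is any Borel set whose invariant measure exceeds a given positive
  number. Such cones may have empty interior, so our discretization is
  not available. On the other hand, nothing after Lemma
  \ref{lem:cover} uses the shape of the cones. Does that lemma hold
  for them?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bes}
A.~S. Besicovitch.
\newblock On the fundamental geometrical properties of linearly
measurable plane sets of points II.
\newblock {\em Math. Ann.}, 115:296--329, 1938.

\bibitem{CKRS}
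M.~Cs\"ornyei, A.~K\"aenm\"aki, T.~Rajala, and V.~Suomala.
\newblock Upper conical density results for general measures on $\Rn$.
\newblock {\em Proc. Edinb. Math. Soc. (2)}, 53:311--331, 2010.
arXiv:1701.08602.

\bibitem{EF}
P.~Erd\H{o}s and Z.~F\"uredi.
\newblock The greatest angle among $n$ points in the $d$-dimensional
Euclidean space.
\newblock {\em Ann. Discrete Math.}, 17:275--283, 1983.

\bibitem{Ka}
A.~K\"aenm\"aki.
\newblock On upper conical density results.
\newblock In {\em Recent Developments in Fractals and Related Fields}.
Birkh\"auser, Boston, 2010. arXiv:1701.08609.

\bibitem{KRS}
A.~K\"aenm\"aki, T.~Rajala, and V.~Suomala.
\newblock Local homogeneity and dimensions of measures.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)},
16:1315--1351, 2016. arXiv:1003.2895.

\bibitem{KSS}
A.~K\"aenm\"aki, T.~Sahlsten, and P.~Shmerkin.
\newblock Dynamics of the scenery flow and geometry of measures.
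\newblock {\em Proc. Lond. Math. Soc. (3)}, 110:1248--1280, 2015.
arXiv:1401.0231.

\bibitem{KS08}
A.~K\"aenm\"aki and V.~Suomala.
\newblock Conical upper density theorems and porosity of measures.
\newblock {\em Adv. Math.}, 217:952--966, 2008. arXiv:1701.08587.

\bibitem{KS11}
A.~K\"aenm\"aki and V.~Suomala.
\newblock Nonsymmetric conical upper density and $k$-porosity.
\newblock {\em Trans. Amer. Math. Soc.}, 363:1183--1195, 2011.
arXiv:1701.08577.

\bibitem{Mar}
J.~M. Marstrand.
\newblock Some fundamental geometrical properties of plane sets of
fractional dimensions.
\newblock {\em Proc. London Math. Soc. (3)}, 4:257--302, 1954.

\bibitem{Ma88}
P.~Mattila.
\newblock Distribution of sets and measures along planes.
\newblock {\em J. London Math. Soc. (2)}, 38:125--132, 1988.

\bibitem{Ma95}
P.~Mattila.
\newblock {\em Geometry of Sets and Measures in Euclidean Spaces:
Fractals and Rectifiability}.
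\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{SSS}
T.~Sahlsten, P.~Shmerkin, and V.~Suomala.
\newblock Dimension, entropy and the local distribution of measures.
\newblock {\em J. Lond. Math. Soc. (2)}, 87:247--268, 2013.
arXiv:1110.6011.

\bibitem{Sa}
A.~Salli.
\newblock Upper density properties of Hausdorff measures on fractals.
\newblock {\em Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes},
55, 1985.

\end{thebibliography}

\end{document}
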